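\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\N}{{\cal N}}
\newcommand{\D}{{\cal D}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nonlinear Zero Sound from Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum liquids dual to probe D-branes support a zero sound mode. Whether this
mode obeys a local equation beyond linear response has remained an open
question. We derive such an equation from the Dirac-Born-Infeld action in
$AdS_{p+2}$, by an expansion in gradients at arbitrary amplitude. At zero
temperature the liquid obeys the relativistic Euler equation with a
Lorentz-Dirac radiation force, and we find the next correction in closed form.
The known quantum attenuation of zero sound is the linearization of the
radiation force. The equation holds until a signal arrives from a bulk caustic,
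at a time which we bound from below. Weak sound waves obey the Burgers equation.
In the linear limit we extend the dispersion relation through order $q^4$ and
compute its first non-analytic term, $q^{2p+2}\ln q$. We also obtain the
nonlinear equation at small nonzero temperature.
\end{abstract}

\maketitle

\emph{Introduction.}---Gauge/gravity duality \cite{AdSCFT} gives access to the
real-time dynamics of strongly coupled matter at finite density. One of the
simplest examples is the ${\cal N}=4$ supersymmetric Yang-Mills theory with a
small number of massless fundamental hypermultiplets, which is described by
probe D7-branes \cite{KarchKatz,Kobayashi}. Karch, Son and Starinets \cite{KSS}
discovered that this system and its analogs in $p$ spatial dimensions have a
propagating mode at zero temperature, with
\begin{equation}
\label{KSS}
 \omega=\pm\frac{q}{\sqrt p}-\frac{i q^2}{2p\mu}+O(q^3)\,,
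\end{equation}
where $\mu$ is the chemical potential. They named it zero sound, since its
attenuation has the momentum dependence found in a Fermi liquid.

Equation~(\ref{KSS}) describes a wave of infinitesimal amplitude. Here we ask
what replaces it at finite amplitude. The usual justification of hydrodynamics
is not available: there is no thermal equilibration, and the momentum of the
flavor sector is not separately conserved. Chen and Lucas \cite{ChenLucas}
observed, moreover, that an arbitrarily weak linearized wave can make the
Dirac-Born-Infeld (DBI) Lagrangian imaginary near the horizon. They expected
the nonlinear equations for the current to be nonlocal, and left their form as
an open problem.

In this paper we find these equations for $p\ge2$. Write the current as
$J^\mu=\N\rho u^\mu$ with $u^2=-1$, and let $\mu\propto\rho^{1/p}$ be the
equilibrium chemical potential at density $\rho$. Then
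\begin{equation}
\label{main}
 \partial_\mu(\rho u^\mu)=0\,,\qquad
 \mu\, a_\nu+\nabla_\nu\mu=F^{\rm ext}_{\nu\lambda}u^\lambda
 +\dot a_\nu-a^2u_\nu+O(\partial^3)\,.
\end{equation}
The dot stands for $u^\lambda\partial_\lambda$, $a=\dot u$ is the acceleration,
and $\nabla$ is the gradient projected orthogonally to $u$. The external field
$F^{\rm ext}$ counts as one derivative. Neither the velocity nor the variation
of the density is assumed small. The combination $\dot a-a^2u$ is the
Lorentz-Dirac force of classical electrodynamics, so the attenuation in
Eq.~(\ref{KSS}) is radiation damping. For sound waves we also compute the
$O(\partial^3)$ terms, Eq.~(\ref{second}). Locality has two limitations, which
we make precise: a possible signal from caustics in the bulk, and a logarithm
at high order in gradients.

The mode (\ref{KSS}) has been generalized to massive flavors \cite{KP},
Lifshitz backgrounds \cite{HOW}, finite temperature \cite{DS} and magnetic
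fields \cite{magnetic}. Effective theories for such modes were constructed in
Refs.~\cite{NickelSon,ChenLucas,DGM}. These results concern linear response.
The closest nonlinear results are for homogeneous currents: the dc conductivity
of Karch and O'Bannon \cite{KOB}, who related it to the drag on a string, and
the finite-temperature cubic response recently computed by Han and Li
\cite{HanLi}. We use the latter as a check.

Our derivation borrows several ideas. A brane with nearly critical electric
field behaves as a fluid of strings \cite{GHY}, and the same interpretation
applies to the finite-density D7-brane near the horizon \cite{Kobayashi}. The
retarded motion of one string in AdS was found by Mikhailov \cite{Mikhailov}.
From it, Chernicoff, Garc\'{\i}a and G\"uijosa obtained a Lorentz-Dirac
equation for an isolated heavy quark \cite{CGG}. The expansion along ingoing
null rays comes from the fluid/gravity correspondence \cite{BHMR}. What we add
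is the solution of the full DBI equations for an inhomogeneous dense liquid of
massless flavors. As in Ref.~\cite{KSS}, the method is that of matched
asymptotic expansions, and we make no claim about convergence.

\emph{Preliminaries.}---We consider the action
\begin{equation}
\label{action}
 S=-\N\int\! d^{p+1}X\,dr\,\sqrt{-\det(g+F)}\,,\qquad
 ds^2=r^2\eta_{\mu\nu}dX^\mu dX^\nu+\frac{dr^2}{r^2}\,,
\end{equation}
with the AdS radius set to one and $2\pi\alpha'$ absorbed into $F=dA$. The
D3/D7 and D3/D5 systems correspond to $p=3$ and $p=2$. The equilibrium solution
is $A_0=\phi_0(r)$, where \cite{KSS}
\begin{equation}
 \phi_0=\int_0^r\! E_0\,dr\,,\quad
 E_0=\frac{\rho}{\sqrt{\rho^2+r^{2p}}}\,,\quad
 \mu=\phi_0(\infty)=
 \frac{\Gamma(\frac12-\frac1{2p})\,\Gamma(1+\frac1{2p})}{\sqrt\pi}\,\rho^{1/p}.
\end{equation}
(Our $\rho$ is called $d$ in Ref.~\cite{KSS}.) A prime will denote
$\partial_r$. Scaling gives $\mu\,\partial\phi_0/\partial\mu=\phi_0-rE_0$. We
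shall need two integrals,
\begin{equation}
\label{integrals}
 \int_0^\infty\!\frac{\phi_0-rE_0}{r^2}\,dr=1\,,\qquad
 \int_0^\infty\!\frac{1-E_0}{r^2}\,dr=-\int_0^\infty\!\frac{E_0'}{r}\,dr
 =\frac\kappa\mu\,,\qquad
 \kappa\equiv\frac{\pi/p}{\sin(\pi/p)}\,.
\end{equation}
The first integrand is $-(\phi_0/r)'$. The second integral is the beta function
$\frac12\rho^{-1/p}{\rm B}(1-\frac1{2p},\frac12+\frac1{2p})$, and the reflection
formula gives $\kappa$.

It is convenient to use variables in which the square root in
Eq.~(\ref{action}) is always real. Bring $F$ to block-diagonal form in an
orthonormal frame,
\begin{equation}
\label{block}
 -F=E\,\Sigma+b\,.
\end{equation}
Here $\Sigma$ is the unit area form of a timelike two-plane $\Pi$, and $b$ is a
two-form that annihilates $\Pi$ and has skew eigenvalues $b_i$. The Lagrangian
is $-\N\sqrt{-g}\,W\sqrt{1-E^2}$, with $W^2=\prod_i(1+b_i^2)$. The field
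equations are
\begin{equation}
\label{eom}
 dF=0\,,\qquad \partial_a\D^{ab}=0\,,\qquad
 \D^{ab}=\sqrt{-g}\,(n\Sigma+h)^{ab},
\end{equation}
where $h$ has the same blocks as $b$. Differentiating the Lagrangian with
respect to $E$ and $b_i$, one finds
\begin{equation}
\label{constitutive}
 E=\frac{n}{\sqrt{n^2+W^2}}\,,\qquad
 h_i=\frac{b_i}{1+b_i^2}\,\frac{W^2}{\sqrt{n^2+W^2}}\,.
\end{equation}
The variable $n$ is the proper density of electric flux lines. Any real $n$
gives $E^2<1$. The source $A^{\rm ext}_\mu$ and the current $J^\mu$ are the
boundary values of $A_\mu$ and $\N\D^{r\mu}$.\footnote{At large $r$ the theory
reduces to Maxwell's, and boundary values are taken order by order in
gradients. For $p\ge3$ the current requires the usual counterterms. They start
at order $\partial F^{\rm ext}$ and do not affect our results.}

Given a velocity field $u^\mu(x)$, let $U=u^\mu\partial_\mu$ and
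$K_{\mu\nu}=\nabla_\nu u_\mu$. We denote the trace of $K$ by $\theta$ and its
symmetric traceless part by $\sigma$. Vectors orthogonal to $u$ with no radial
component will be called transverse. Boundary vectors are identified with
one-forms using $\eta_{\mu\nu}$, and we write
\begin{equation}
 (aK)_\nu=a^\mu K_{\mu\nu}\,,\qquad w=a+\nabla\ln\mu\,,\qquad R=\dot a-a^2u\,.
\end{equation}
With $\iota_U$ denoting contraction on the first index, the relations
$u\cdot a=0$ and $\partial_\nu u_\mu=K_{\mu\nu}-a_\mu u_\nu$ imply
\begin{equation}
\label{identities}
 \iota_U\,d(\mu u)=\mu w\,,\qquad \iota_U\,da=R+aK\,.
\end{equation}

Finally, we change the bulk coordinates from $(X^\mu,r)$ to $(x^\mu,r)$, where
\begin{equation}
\label{coords}
 X^\mu=x^\mu+\frac{u^\mu(x)}{r}\,.
\end{equation}
Without any approximation, the metric becomes
\begin{equation}
\label{metric}
 ds^2=-2u_\mu dx^\mu dr+(r\,dx^\mu+du^\mu)(r\,dx_\mu+du_\mu)\,.
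\end{equation}
Let $M=r+K$, regarded as a $p\times p$ matrix acting on transverse vectors. For
transverse $Y$ and $\tilde Y$, the nonzero components of the metric are
\begin{equation}
\label{components}
 g(\partial_r,U)=1,\quad g(U,U)=a^2-r^2,\quad g(U,Y)=a\cdot MY,\quad
 g(Y,\tilde Y)=MY\cdot M\tilde Y,
\end{equation}
and $\sqrt{-g}=\det M$. For now we assume $\det M>0$. We use units in which
$\mu=O(1)$, and count $\partial_\mu$ and $F^{\rm ext}$ as $O(\eps)$.

\emph{The near-horizon region.}---For $r=O(\eps)$ one cannot expand in
gradients, but the equations simplify for another reason. The flux density is
large, $n\sim\eps^{-p}$. There are $\lfloor p/2\rfloor$ eigenvalues $b_i$, and
each is at most $O(1/\eps)$, since $F_{\mu\nu}=O(\eps)$ and
$g_{\mu\nu}\sim\eps^2$. By Eq.~(\ref{constitutive}), the quantities $1-E$,
$h_i/n$ and $b_jh_i/n$ are all $O(\eps^p)$. If $b_i=O(1)$, they are
$O(\eps^{2p})$. Up to relative corrections of this size,
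\begin{equation}
\label{stringfluid}
 d(\Sigma+b)=0\,,\qquad \partial_a(\sqrt{-g}\,n\Sigma^{ab})=0\,.
\end{equation}

These equations describe independent strings \cite{GHY}. Indeed, let the vector
fields $L$ and $V$ span $\Pi$. The part of the second equation normal to $\Pi$
says that $[L,V]$ lies in $\Pi$, so the planes are tangent to a family of
surfaces. Then $db(L,V,Y)=-b([L,V],Y)=0$ for any $Y$, and the first equation
gives $d\Sigma(L,V,Y)=0$. For $Y$ normal to a surface, this is the first
variation of its area. Each surface therefore obeys the Nambu-Goto equation.

Mikhailov \cite{Mikhailov} showed that for any timelike boundary curve
$x^\mu(\tau)$, with $\tau$ the proper time, the surface
$X^\mu=x^\mu(\tau)+\dot x^\mu(\tau)/r$ solves this equation. It is the
retarded solution, which applies to a string that was initially at rest and
receives no waves from the horizon. This is the nonlinear form of the incoming
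wave condition. We define $u^\mu(x)$ as the velocity field of the string
endpoints, extrapolated to $r/\eps\to\infty$. In the coordinates
(\ref{coords}), $\Pi$ is then spanned by $\partial_r$ and $U$, and
Eq.~(\ref{components}) gives
\begin{equation}
 \Sigma=(dr+ra+aK)\wedge u\,.
\end{equation}

The second of Eqs.~(\ref{stringfluid}) now becomes
\begin{equation}
\label{inner1}
 \sqrt{-g}\,n=\rho(x)\,,\qquad \partial_\mu(\rho u^\mu)=0\,.
\end{equation}
The first says that $\Sigma+b=-dA$, so $dA+\Sigma$ must annihilate $\partial_r$
and $U$. In the gauge $A_r=0$, these two conditions give
\begin{equation}
\label{inner2}
 -A=r\,u+B(x)\,,\qquad \iota_U\,dB=aK\,.
\end{equation}
In the residual gauge $u\cdot B=0$, the last relation is a transport equation
for the one-form $B$ along the flow lines. It can be solved for any $u$. Thus
Eqs.~(\ref{inner1}) and (\ref{inner2}) solve Eq.~(\ref{stringfluid}) exactly,
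for an arbitrary flow.

This solution explains the difficulty found in Ref.~\cite{ChenLucas}. A wave
with velocity amplitude $v$ displaces the strings by $v/r$. An expansion in $v$
at fixed $X^\mu$ must then fail at small $r$. The coordinates (\ref{coords})
include this displacement to all orders.

\emph{Gradient expansion.}---For $r=O(1)$ the flux lines interact and bend. We
parametrize a general configuration by
\begin{equation}
 L=\partial_r+\xi\,,\quad V=U+\zeta\,,\quad
 \sqrt{-g}\,n\Sigma^{ab}=D\,(L\wedge V)^{ab},\quad
 -A=\phi\,u+C+B(x)\,,
\end{equation}
where $\xi$, $\zeta$ and $C$ are transverse. We treat two cases together,
labeled by $j$:
\begin{itemize}
\item $j=1$: an arbitrary flow in an arbitrary external field;
\item $j=2$: a flow with $F^{\rm ext}=0$ and vorticity
$K_{[\mu\nu]}=O(\eps^2)$.
\end{itemize}
In the second case we also use $w=O(\eps^2)$ and $dB=O(\eps^2)$, which will
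follow from the result for $j=1$. We look for a solution with
$\xi,C,b=O(\eps^j)$, and drop terms of order $\eps^{j+1}$.

The integration constants are fixed by matching to Eqs.~(\ref{inner1}) and
(\ref{inner2}) in the region $\eps\ll r\ll1$. This gives $\iota_UdB=aK$, and
\begin{equation}
\label{matching}
 \phi\to0\,,\qquad C\to0\,,\qquad DV^\mu\to\rho u^\mu\qquad (r\to0)\,.
\end{equation}
The relative corrections to the near-horizon solution are $O(\eps^p)$ for
$j=1$ and $O(\eps^{2p})$ for $j=2$. For $p\ge2$ they are beyond our accuracy.

Consider first $\partial_r\D^{r\nu}=-\partial_\mu\D^{\mu\nu}$. The right-hand
side is $O(\eps^{j+1})$, because $\D^{\mu\nu}$ is proportional to $\xi$ or $h$.
The tensor $h^{ab}$ annihilates the one-forms dual to $L$ and $V$, which are
$-u$ and $dr+r^2u$ up to $O(\eps)$. Hence $h^{r\nu}=O(\eps^{j+1})$ as well. It
follows that $D=\rho$ and $\zeta=0$ to our accuracy, and that
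\begin{equation}
\label{current}
 J^\mu=\N\rho u^\mu+O(\eps^{j+1})\,.
\end{equation}
The radial equation $\partial_\mu\D^{\mu r}=0$ is the conservation law in
Eq.~(\ref{inner1}).

It remains to impose Eq.~(\ref{block}), which says that $dA+E\Sigma$
annihilates $L$ and $V$. For any two vectors,
\begin{equation}
 \Sigma(Z_1,Z_2)=s^{-1}\left[g(L,Z_1)\,g(V,Z_2)-g(V,Z_1)\,g(L,Z_2)\right],
\end{equation}
where $s^2=g(L,V)^2-g(L,L)\,g(V,V)=1+O(\eps^{j+1})$. We evaluate the condition
on the pairs $(L,V)$, $(L,Y)$ and $(V,Y)$, with $Y$ transverse. Using
Eq.~(\ref{components}) we find, respectively,
\begin{subequations}
\label{outer}
\begin{align}
 \phi'&=E\,,\label{o1}\\
 C'&=-r^2E\,\xi\,,\label{o2}\\
 m\equiv\nabla\phi+\phi\,a+\iota_UdB-E\,(ra+aK)&=r^4E\,\xi\,.\label{o3}
\end{align}
\end{subequations}
In particular, $C'=-m/r^2$.

Since $W=1+O(\eps^{2j})$, Eq.~(\ref{constitutive}) shows that $E$ is the
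function $E_0$, at the local density $\rho(x)$, evaluated at the argument
\begin{equation}
 (\det M)^{1/p}=\bar r-\frac{\sigma^2}{2pr}\,,\qquad
 \bar r\equiv r+\frac\theta p\,.
\end{equation}
Here $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, and explicit second-order terms
are to be kept only for $j=2$. Equations (\ref{o1}) and (\ref{matching}) give
\begin{equation}
\label{phi}
 \phi=\phi_0(\bar r)-\frac\theta p
 -\frac{\sigma^2}{2p}\int_0^r\!\frac{E_0'}{r}\,dr\,.
\end{equation}
The transverse gradient of this function is
$\nabla\phi=(\phi_0-\bar rE_0)\nabla\ln\mu-(1-E_0)\nabla\theta/p$, with
$\phi_0$ and $E_0$ evaluated at $\bar r$. Substituting into Eq.~(\ref{o3}), we
obtain
\begin{equation}
\label{m}
 m=(\phi_0-rE_0)\,w+(1-E_0)\,N\,,\qquad
 N_\nu\equiv a^\lambda\sigma_{\lambda\nu}-\frac1p\nabla_\nu\theta\,.
\end{equation}
We have replaced $\bar r$ by $r$, which is allowed because $w=O(\eps^j)$. Thus
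$\xi$ and $C$ are $O(\eps^j)$, and so are the transverse components of $dA$,
which determine $b$. This confirms the assumed ordering. Also, $m=O(r^{2p})$ at
small $r$, so the bending is negligible in the near-horizon region, as matching
requires.

The integrals (\ref{integrals}) give the boundary values
\begin{equation}
 \phi(\infty)=\mu-\frac\theta p+\frac{\kappa\sigma^2}{2p\mu}\,,\qquad
 C(\infty)=-w-\frac\kappa\mu\,N\,.
\end{equation}
Charge conservation implies $d\ln\mu=\nabla\ln\mu+\theta u/p$. Therefore
\begin{equation}
\label{boundary}
 -A^{\rm ext}=\mu u+B-a-d\ln\mu+\pi+O(\eps^{j+1})\,,
\end{equation}
where
\begin{equation}
\label{pi}
 \pi_\nu=\frac\kappa\mu\left(\frac{\sigma^2}{2p}\,u_\nu
 +\frac1p\nabla_\nu\theta-a^\lambda\sigma_{\lambda\nu}\right).
\end{equation}

The one-form $B$ depends on the entire history of the flow. It drops out when
we apply $\iota_Ud$ to Eq.~(\ref{boundary}), because Eqs.~(\ref{identities})
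and (\ref{inner2}) give $\iota_Ud(B-a)=-R$. For $j=1$ the result is
Eq.~(\ref{main}). For $j=2$ it is
\begin{equation}
\label{second}
 \mu\,a_\nu+\nabla_\nu\mu=\dot a_\nu-a^2u_\nu
 -u^\lambda(\partial_\lambda\pi_\nu-\partial_\nu\pi_\lambda)+O(\partial^4)\,.
\end{equation}
By Eq.~(\ref{current}), $\rho$ and $u$ can be read off from $J^\mu$ without
changing either equation at the stated order. We thus have closed local
equations for the current. As usual, the higher-derivative terms are to be
treated as perturbations. The runaway solution of the Lorentz-Dirac equation
has $|\omega|\sim\mu$ and lies outside the expansion.

When $F^{\rm ext}=0$ and the vorticity is $O(\eps^2)$, Eq.~(\ref{main}) gives
$w=O(\eps^2)$, and then Eq.~(\ref{boundary}) with $j=1$ gives $dB=O(\eps^2)$.
These are the two facts used for $j=2$. That case includes all longitudinal
plane waves. It also includes any flow excited from rest, once the source is
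switched off, over times of order $1/\eps$. The reason is that, by
Eq.~(\ref{main}), the Lie derivative of $d(\mu u)+F^{\rm ext}$ along $U$ is
$O(\eps^3)$.

The terms $\sigma^2u$ and $N$ in $\pi$ came from different radial equations, and
their ratio can be checked. Being nondissipative, they should follow from one
action. Vary $I=-\frac{\kappa}{2(p-1)}\int\rho\,\sigma^2/\mu$ with respect to
$\rho u^\nu$. The variation of $\rho$ gives $\kappa\sigma^2u_\nu/(2p\mu)$. For
irrotational flow the transverse part of $\partial^\lambda\sigma_{\lambda\nu}$
is $a^\lambda\sigma_{\lambda\nu}+(1-1/p)\nabla_\nu\theta$, and so the variation
of $u$ gives $-\kappa N_\nu/\mu$ at $w=0$. This reproduces Eq.~(\ref{pi}).

To interpret the dissipation, define
$T^{\mu\nu}=\N\mu\rho\,[u^\mu u^\nu+\eta^{\mu\nu}/(p+1)]$.
Equation~(\ref{main}) then reads
\begin{equation}
 \partial_\mu\left(T^{\mu\nu}-J^\mu a^\nu\right)
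 =F_{\rm ext}^{\nu\lambda}J_\lambda-a^2J^\nu\,.
\end{equation}
Restoring $1/(2\pi\alpha')=\sqrt\lambda/(2\pi)$, where $\lambda$ is the
't~Hooft coupling, we see that each unit of quark number loses energy to the
adjoint sector at the rate $\sqrt\lambda\,a^2/(2\pi)$. This is the rate found
for an isolated, infinitely heavy quark in Ref.~\cite{Mikhailov}.

\emph{Range of validity.}---We assumed that $\det(r+K)>0$. Suppose that at some
point $x=(t,\bm x)$ the matrix $K$ has a real negative eigenvalue $-k_c(x)$.
Then neighboring strings meet at $r=k_c$. We do not solve the DBI equations at
such a caustic, but we can bound the time at which it can affect the boundary.

DBI signals do not travel outside the light cone of the metric \cite{GH}. A
bulk point can thus influence the boundary only after the time
$X^0+1/r=t+(1+u^0)/r$. Define
\begin{equation}
\label{te}
 t_c=\inf_x\left[\,t+\frac{1+u^0(x)}{k_c(x)}\right].
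\end{equation}
The region $X^0+1/r<t_c$ is the causal past of the boundary region $t<t_c$. In
it $\det M>0$. For bounded $u$, the map (\ref{coords}) is a proper local
diffeomorphism from a connected set onto this simply connected region, and
hence one-to-one. No strings cross there. Our equations therefore hold for
$t<t_c$, and for all times if $K$ never has a negative eigenvalue.

\emph{Zero sound at finite amplitude.}---Consider a plane wave with
$u^\mu=(\cosh y,\sinh y,0,\dots)$ and $F^{\rm ext}=0$. Let $c=1/\sqrt p$ and
$S=\sinh y\,\partial_t+\cosh y\,\partial_x$. Equations~(\ref{main}) become
$U\ln\mu=-c^2Sy$ and $Uy+S\ln\mu=\ddot y/\mu$. Equivalently,
\begin{equation}
\label{riemann}
 (U\pm cS)\left(y\pm\frac1c\ln\frac{\mu}{\mu_0}\right)=\frac{\ddot y}{\mu}\,,
\end{equation}
where $\mu_0$ is the unperturbed chemical potential. At leading order each
Riemann invariant is carried with the velocity $(v\pm c)/(1\pm vc)$, where
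$v=\tanh y$.

For a weak right-moving wave, the left-moving invariant is of second order in
the small quantities $v$ and $q/\mu_0$. Hence $\ln(\mu/\mu_0)\approx cv$. The
other equation, to the first nontrivial order, is the Burgers equation
\begin{equation}
\label{burgers}
 \partial_tv+\left(\frac1{\sqrt p}+\frac{p-1}{p}\,v\right)\partial_xv
 =\frac{1}{2p\mu_0}\,\partial_x^2v\,.
\end{equation}
Its linearization is Eq.~(\ref{KSS}), with the damping rate
$\Gamma=q^2/(2p\mu_0)$. Iterating once, one finds that an initial wave
$v_0\sin qx$ generates the second harmonic
\begin{equation}
 v^{(2)}=-\frac{(p-1)\mu_0v_0^2}{2q}
 \left(e^{-2\Gamma t}-e^{-4\Gamma t}\right)\sin 2q(x-ct)\,.
\end{equation}
Linear response therefore requires $v_0\ll q/\mu_0$, which is much stronger
than $v_0\ll1$. In this regime $t_c\approx2/(qv_0)\gg1/\Gamma$, and the wave
decays before any caustic can affect it.

For $q/\mu_0\ll v_0\ll1$ the wave steepens instead. Along a compressive
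characteristic that breaks at time $t_*$, Eq.~(\ref{burgers}) without damping
gives $k_c=-\partial_xv=p/[(p-1)(t_*-t)]$. The quantity minimized in
Eq.~(\ref{te}) is then
\begin{equation}
 t+\frac2{k_c}=t_*+\frac{p-2}{p}\,(t_*-t)\,.
\end{equation}
For $p\ge3$, which includes the D3/D7 system, the entire steepening stage thus
lies within the range of validity. The case $p=2$ is marginal.

\emph{Dispersion relation at higher orders.}---We now return to linear response,
which gives an independent check of Eq.~(\ref{second}) and can be taken
further. Let $z=1/r$ and $f=\sqrt{1+\rho^2z^{2p}}$. In terms of
${\cal E}=\omega\,\delta A_p+q\,\delta A_0$ and
$\psi=f^3z^{2-p}\partial_z\delta A_0$, the fluctuation equations of
Ref.~\cite{KSS} are
\begin{equation}
 \partial_z\psi=fz^{2-p}q\,{\cal E}\,,\qquad
 q\,\partial_z{\cal E}=(q^2-\omega^2f^2)\,z^{p-2}f^{-3}\psi\,.
\end{equation}
Define $Q=\rho q{\cal E}/\psi$ and $\delta=\omega^2-q^2/p$. Using
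$rE_0'=-pE_0(1-E_0^2)$, one obtains
\begin{equation}
\label{riccati}
 Q'=\omega^2(rE_0)'+\delta\,(\phi_0-rE_0)'+\frac{Q^2}{r^4E_0}\,.
\end{equation}
Near the horizon $E_0=1$, and the incoming solution is
\begin{equation}
\label{Qin}
 \psi=(1-\chi)e^{\chi},\qquad
 Q=\frac{\omega^2r}{1-\chi}
 =\omega^2r+i\omega^3-\frac{\omega^4}{r}-\frac{i\omega^5}{r^2}+\cdots,
 \qquad \chi\equiv\frac{i\omega}r\,.
\end{equation}

Away from the horizon we expand $Q=\sum_nQ_n$ with $Q_n=O(\eps^n)$, counting
$\delta$ as $O(\eps^3)$. Equation~(\ref{Qin}) fixes the integration constants:
\begin{align}
 Q_2&=\omega^2rE_0\,,&
 Q_4&=-\frac{\omega^4}{r}-\omega^4\!\int_0^r\!\frac{1-E_0}{r^2}\,dr\,,
 \nonumber\\
 Q_3&=i\omega^3+\delta\,(\phi_0-rE_0)\,,&
 Q_5&=-\frac{i\omega^5}{r^2}
 +2\omega^2\delta\!\int_0^r\!\frac{\phi_0-rE_0}{r^3}\,dr\,.
\end{align}
After an integration by parts, the last integral at $r=\infty$ equals
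$\kappa/(2\mu)$. Order by order, the Dirichlet condition on ${\cal E}$ is
$Q(\infty)=0$, or
\begin{equation}
\label{pole}
 \mu\,\delta+i\omega^3-\frac\kappa\mu\,\omega^4
 +\frac\kappa\mu\,\omega^2\delta=O(\eps^6)\,.
\end{equation}
The linearization of Eq.~(\ref{second}) is
$\mu\delta+i\omega^3-\kappa\omega^2q^2/(p\mu)=0$, in agreement with this.
Solving Eq.~(\ref{pole}) with $k=\pm q/\sqrt p$, we find
\begin{equation}
\label{dispersion}
 \omega=k-\frac{ik^2}{2\mu}+\frac{(4\kappa-5)\,k^3}{8\mu^2}
 -\frac{i(\kappa-1)\,k^4}{\mu^3}+O(k^5)\,.
\end{equation}

This series does not continue in pure powers. A logarithm of $\omega$ can enter
only through the integration constants, and the solution (\ref{Qin}) contains
none. Its first correction $\tilde Q$ comes from
$E_0\approx1-r^{2p}/(2\rho^2)$. Linearizing Eq.~(\ref{riccati}) and using
$\psi'/\psi=-Q/r^4$, we have
\begin{equation}
 (\psi^2\tilde Q)'=-\frac{r^{2p}}{\rho^2}\,e^{2\chi}
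 \left[\frac{\omega^2\chi^2}{2}
 +\Bigl(\frac{\omega^2}2+q^2\Bigr)(1-\chi)^2\right].
\end{equation}
The term of order $\chi^{2p+1}$ on the right-hand side is $\Lambda/r$, with
\begin{equation}
 \Lambda=-\frac{p\,(2i\omega)^{2p+1}}{2\,(2p+1)!\,\rho^2}
 \left[(2p-1)\,\omega^2+(2p-3)\,q^2\right].
\end{equation}
The integral from $r=0$ converges for ${\rm Im}\,\omega>0$ and depends on $r$
only through $\chi$. At large $r$ it therefore contains
$\Lambda\ln[r/(-i\omega)]$, and by matching $Q(\infty)$ contains
$\Lambda\ln[\mu/(-i\omega)]$. At $q^2=p\omega^2$ the bracket in $\Lambda$ equals
$(2p+1)(p-1)\omega^2$. The first non-analytic term in the dispersion relation
is thus
\begin{equation}
\label{log}
 \omega_{\log}=\frac{i\,(-4)^p\,p(p-1)}{2\,(2p)!}\;
 \frac{k^{2p+2}}{\mu\rho^2}\,\ln\frac{\mu}{-ik}\,.
\end{equation}
The exact dynamics is indeed nonlocal in time, as Ref.~\cite{ChenLucas}
anticipated. In linear response, however, the nonlocality appears only at order
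$q^8\ln q$ in the D3/D7 system.

\emph{Finite temperature.}---The same matching applies in a black brane
background with horizon radius $r_H=4\pi T/(p+1)$. We take $r_H^2=O(\eps)$,
which is the regime where zero sound crosses over to diffusion \cite{DS}. For
$r\sim r_H$ one has $n\sim\eps^{-p/2}$ and $b_i=O(1)$, so the flux lines are
again independent strings. The flow now varies slowly on the scale $1/r_H$. To
leading order in $\eps/r_H$, each string is the stationary trailing string
\cite{drag} with the local velocity $\bm v$ relative to the heat bath. Such a
string exerts on its endpoint the four-force
\begin{equation}
 f_{\rm drag}^\mu=-r_H^2\,\gamma^{1+4/(p+1)}\,(v^2,\bm v)\,,\qquad
 \gamma=(1-v^2)^{-1/2}.
\end{equation}
In ingoing coordinates the displacement of a string outside the horizon is
$O(1/r_H)$. Its gradient is $O(\eps^{1/2})$, so there are no caustics.

For $r\gg r_H$ the thermal correction to the metric is negligible, and
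Eqs.~(\ref{outer}) hold with $j=1$. Only the matching changes. In the rest frame
of its endpoint, the string has the slope $\xi=-f_{\rm drag}/r^4$.
Equation~(\ref{o3}) then fixes $\iota_UdB=-f_{\rm drag}$ at leading order. Since
$-A^{\rm ext}=\mu u+B+O(\eps)$ as before, we obtain
\begin{equation}
\label{thermal}
 \mu\,a^\nu+\nabla^\nu\mu=F_{\rm ext}^{\nu\lambda}u_\lambda+f_{\rm drag}^\nu\,,
\end{equation}
with relative corrections of order $T/\mu$. The linearization is
$\omega(\omega+ir_H^2/\mu)=q^2/p$, a relaxation equation of the form found in
Ref.~\cite{ChenLucas}.

The nonlinear terms can be compared with the numerical results of Han and Li
\cite{HanLi}. For a homogeneous flow in an electric field $E_x$, charge
conservation gives $\mu=\mu_0\gamma^{-1/p}$, and Eq.~(\ref{thermal}) becomes
\begin{equation}
 \mu_0\,\frac{d}{dt}\left(\gamma^{1-1/p}\,v\right)
 +r_H^2\,\gamma^{4/(p+1)}\,v=E_x\,.
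\end{equation}
Let $p=2$ and $P=\gamma^{1/2}v$. To cubic order, the current is proportional to
$v=P-\frac14P^3$ and the drag is $r_H^2(P+\frac5{12}P^3)$. Nonlinear relaxation
therefore accounts for a fraction $\frac5{12}/(\frac14+\frac5{12})=\frac58$ of
the cubic dc response. Table~2 of Ref.~\cite{HanLi} gives this fraction, for
the relativistic background, as $0.676$ at $\rho/r_H^2=30$ and $0.650$ at
$\rho/r_H^2=100$. A linear extrapolation of these two values in
$T/\mu\propto r_H/\sqrt\rho$ gives $0.62$, consistent with $5/8$.

\emph{Conclusion.}---We have shown that holographic zero sound is the
small-amplitude limit of a local nonlinear theory. At zero temperature this
theory is a conformal perfect fluid subject to radiation reaction,
Eqs.~(\ref{main}) and (\ref{second}). At frequencies of order $T^2/\mu$ the
radiation force is replaced by the drag force, Eq.~(\ref{thermal}). The
dispersion relation (\ref{KSS}) extends to Eqs.~(\ref{dispersion}) and
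(\ref{log}), and describes waves with velocity amplitude small compared to
$q/\mu$. Stronger waves steepen before they decay.

At zero temperature our derivation does not determine the evolution after the
time $t_c$. In particular, it does not establish that Eq.~(\ref{burgers})
describes a fully developed shock. The solution (\ref{inner1}), (\ref{inner2})
remains smooth in the coordinates $(x,r)$ across a caustic, where the brane
folds over itself. Whether this continuation is the physical one is a question
that may require going beyond the abelian DBI action.

\end{document}
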